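\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Entanglement Entropy of a Schwarzschild Horizon]{An Elementary Computation of the Fermionic Entanglement Entropy of a Schwarzschild Black Hole Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Finster and Lottner on the entanglement entropy of an angular momentum mode of the regularized Dirac vacuum at a Schwarzschild horizon. The proof rests on two strong operator limits and on concavity. It needs no propagator formula, no asymptotics of radial solutions and no Szeg\H{o}-type theorem, and it covers every R\'enyi index $\kappa>0$.
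\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

Since the work of Bekenstein and Hawking~\cite{bekenstein,hawking}, a black hole has been assigned an entropy proportional to the area of its horizon. One proposed source of this entropy is the \emph{entanglement} of quantum fields across the horizon~\cite{bkls,srednicki}. For the Dirac field in the Schwarzschild geometry, Finster and Lottner~\cite{FL} turned this idea into a theorem. They showed that, in the regularized vacuum of an observer at infinity, all occupied angular momentum modes carry the same logarithmically divergent entropy, and they computed its coefficient. The purpose of this paper is to prove their theorem by elementary means.

We begin with the setting and the result. For $\kappa>0$, the \emph{R\'enyi entropy function} on $[0,1]$ is
\[
\eta_\kappa(t)=\frac{\log\big(t^\kappa+(1-t)^\kappa\big)}{1-\kappa}\quad(\kappa\neq1),
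\qquad
\eta_1(t)=-t\log t-(1-t)\log(1-t).
\]
Fix an angular momentum mode $(k,n)$, and let $H_{kn}$ be its radial Dirac Hamiltonian on $L^2(\R,\C^2)$ (see Section~\ref{secham}). The variable is the Regge--Wheeler coordinate $u$, so that the horizon lies at $u=-\infty$. The vacuum with regularization length $\varepsilon>0$ is described by the \emph{regularized projection operator}
\begin{equation}\label{Pidef}
(\Pi^\varepsilon_-)_{kn}=g(H_{kn}),\qquad g(\omega)=\chi_{(-\infty,0)}(\omega)\,e^{\varepsilon\omega}.
\end{equation}
The \emph{entropic difference operator} of the shell $\K=(u_0-\rho,u_0)$ is
\[
\Delta_\kappa\big((\Pi^\varepsilon_-)_{kn},\K\big)
=\eta_\kappa\big(\chi_\K\,(\Pi^\varepsilon_-)_{kn}\,\chi_\K\big)-\chi_\K\,\eta_\kappa\big((\Pi^\varepsilon_-)_{kn}\big)\,\chi_\K .
\]
The shell has two boundary components. For this reason, the \emph{mode-wise R\'enyi entropy} of the horizon is defined in~\cite{FL} with half of the trace,
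\begin{equation}\label{Sdef}
S^{\mathrm{BH}}_{\kappa,kn}=\frac12\,\lim_{\rho\to\infty}\,\lim_{\varepsilon\searrow0}\,\lim_{u_0\to-\infty}\frac{\tr\Delta_\kappa\big((\Pi^\varepsilon_-)_{kn},\K\big)}{\log(\ell/\varepsilon)},
\end{equation}
where $\ell>0$ is any reference length.

\begin{Thm}\label{thmmain}
Let $\kappa>0$ and $\rho>0$, and let $(k,n)$ be any angular momentum mode. Then the entropic difference operator is trace class, and
\begin{equation}\label{main}
\lim_{\varepsilon\searrow0}\;\lim_{u_0\to-\infty}\;\frac{\frac12\tr\Delta_\kappa\big((\Pi^\varepsilon_-)_{kn},\K\big)}{\log(\ell/\varepsilon)}=\frac1{12}\,\frac{\kappa+1}{\kappa}.
\end{equation}
Hence $S^{\mathrm{BH}}_{\kappa,kn}=\frac{\kappa+1}{12\kappa}$. In particular, $S^{\mathrm{BH}}_{1,kn}=\frac16$.
\end{Thm}

For $\kappa>\frac23$ this is \cite[Theorem~1.1]{FL}. The range $\kappa\le\frac23$ is left open in~\cite[Section~8]{FL}.

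\begin{Remark}
The two formulas displayed in \cite[Theorem~1.1]{FL} omit the factor $\frac12$ of~\eqref{Sdef}. This is a misprint. The proof in \cite[Section~7]{FL} arrives at $\frac16\frac{\kappa+1}{\kappa}$ for the full trace, in agreement with~\eqref{main} and with \cite[Lemma~5.1]{FLMM}. The printed values $\frac1{12}\frac{\kappa+1}\kappa$ and $\frac16$ are those of $S^{\mathrm{BH}}_{\kappa,kn}$.
\end{Remark}

The proof in~\cite{FL} starts from the integral representation of the Dirac propagator~\cite{FKSY}. It inserts the near-horizon asymptotics of the radial solutions and bounds three families of error terms in Schatten quasi-norms. The leading term is obtained from a theorem of Widom~\cite{widom}, extended to $\eta_\kappa$ with the estimates of Sobolev~\cite{sobolev1,sobolev2}, as was done for the Fermi gas in~\cite{LSS}. The later paper~\cite{FLMM} on causal diamonds takes its leading term from~\cite{FL}.

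None of these results is needed here. We replace them by three observations.
\begin{itemize}
\item[(a)] Under \emph{translations} toward the horizon, the Hamiltonian converges to the free massless one in the strong resolvent sense. By compactness, the traces converge as well.
\item[(b)] For polynomials in place of $\eta_\kappa$, the limiting trace is an integral over the points outside the shell. Under \emph{dilations}, its integrand converges to an explicit number, again by strong convergence. The logarithm is the integral over the scales.
\item[(c)] The limiting trace is non-negative on \emph{concave} functions. Therefore, an upper bound for the single function $t^\gamma+(1-t)^\gamma-1$ suffices to pass from polynomials to $\eta_\kappa$.
\end{itemize}

Several ingredients have predecessors. Treating polynomials first, by reduction to a half-line operator, is the strategy of Landau and Widom~\cite{LW,widom}. The diagonalization in Lemma~\ref{lemhalf} goes back to Koppelman and Pincus~\cite{KP}. Klich and Rajagopal~\cite{KR} explain the strong Szeg\H{o} theorem through paths which leave the interval, a picture close to~(b). The positivity in~(c) is Berezin's inequality~\cite{berezin}, and Laptev and Safarov~\cite{LS} used it to control trace differences by second derivatives. Lemma~\ref{lemrank} is a special case of inequalities due to Rotfel'd~\cite{rotfeld} and to Birman, Koplienko and Solomyak~\cite{BKS}. Dyadic decompositions with geometrically convergent finite-rank expansions, as in Lemma~\ref{lemh}, are used by Kulikov and Larsen~\cite{KL} for sharp frequency cutoffs. We prove each of these ingredients in the form needed. Beyond that, we rely only on textbook analysis and two tabulated Fourier integrals.

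The paper is organized as follows. Section~\ref{secprelim} introduces the Hamiltonian and two general estimates. Section~\ref{seclim} carries out~(b) and~(c), and Section~\ref{sechor} carries out~(a). Theorem~\ref{thmmain} is deduced in Section~\ref{secproof}, and Section~\ref{secout} comments on the scope of the method.

\medskip\noindent
\textbf{Units and notational conventions.}
We set $\hbar=c=1$ and drop the mode indices. Throughout, $\gamma$ is a fixed number with
\[
0<\gamma<\min(1,\kappa),
\]
and $\F$ is the space of real functions $f\in C([0,1])$ with $f(t)=O(t^\gamma)$ as $t\searrow0$. It contains $\eta_\kappa$ and all real polynomials vanishing at zero. Scalar products are linear in the second argument, and $|\varphi\ra\la\psi|$ is the operator $\xi\mapsto\la\psi,\xi\ra\varphi$. We write $D=-i\,d/dx$, and $(S_y\psi)(x)=\sqrt y\,\psi(yx)$ for the unitary dilation by $y>0$.

\section{Preliminaries}\label{secprelim}

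\subsection{The Radial Dirac Hamiltonian}\label{secham}
Let $M>0$ be the mass of the black hole and $m$ the mass of the Dirac particles. For $r>2M$ put $b=\sqrt{1-2M/r}$ and $u=r+2M\log(r-2M)$, so that $dr/du=b^2$. A mode with angular eigenvalue $\lambda\in\R$ satisfies the radial Dirac equation (see \cite[Section~2.3]{FL})
\[
(\partial_u\mp\partial_t)X_\pm=\frac br\,(\lambda\mp imr)\,X_\mp .
\]
Solving for the time derivative gives $i\partial_tX=HX$ with
\begin{equation}\label{ham}
H=i\sigma_3\,\partial_u+V(u),\qquad
V=\begin{pmatrix}0&\bar v\\ v&0\end{pmatrix},\qquad v=b\,\Big(-m+\frac{i\lambda}r\Big),
\end{equation}
where $\sigma_3=\diag(1,-1)$. With $z=1/r$ we have $db/du=Mz^2b$ and $dz/du=-z^2b^2$. Thus every derivative of $v$ is a polynomial in the bounded functions $b$ and $z$. Moreover, $b\to0$ at the horizon. We conclude:
\begin{equation}\label{Vprop}
\begin{gathered}
V\text{ is Hermitian, smooth and bounded together with all its derivatives,}\\
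\text{and }V(u)\to0\text{ as }u\to-\infty.
\end{gathered}
\end{equation}
Nothing else about the geometry will be used. As a bounded perturbation of $H_{\mathrm{free}}=i\sigma_3\partial_u$, the operator $H$ is self-adjoint on the Sobolev space $W^{1,2}(\R,\C^2)$, with core $C_0^\infty(\R,\C^2)$.

\begin{Remark}
In~\cite{FL}, the operator~\eqref{Pidef} is described both by the spectral calculus and by an integral over radial solutions. The two descriptions agree for a simple reason. For test functions $X$ and $Z$, the propagator formula of~\cite{FKSY} has the form $\la Z,e^{-itH}X\ra=\int e^{-i\omega t}\mu_{Z,X}(\omega)\,d\omega$ with $\mu_{Z,X}\in L^1(\R)$, and the integral in question is $\int g\,\mu_{Z,X}\,d\omega$. A finite measure is determined by its Fourier transform, so $\mu_{Z,X}\,d\omega$ is the spectral measure. We work only with~\eqref{Pidef}.
\end{Remark}

\subsection{Two Functional Analytic Tools}
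A real function $F$ on $\R$ is called \emph{admissible} if it is continuous away from zero and decays exponentially, i.e.\ $|F(\omega)|\le Ce^{-c|\omega|}$ for all $\omega$ and some $C,c>0$. The function $g$ is admissible, and so is $f\circ g$ for every $f\in\F$.

\begin{Lemma}\label{lemcompact}
Let $V$ satisfy~\eqref{Vprop}, let $F$ be admissible, and let $N\in\N$. Given an interval $I$ of length $\rho$, divide it into $j$ equal parts. Let $E_j$ be the orthogonal projection onto the functions which vanish outside $I$ and are polynomials of degree less than $N$ on each part. Then $B=\chi_IF(H)\chi_I$ and its singular values satisfy
\begin{equation}\label{decay}
\|B-E_jBE_j\|\le Cj^{-N}\qquad\text{and}\qquad s_j(B)\le Cj^{-N},
\end{equation}
where $C$ is independent of $j$ and of the position of $I$.
\end{Lemma}

\begin{proof}
On the domain of $H$ we have $\partial_u=-i\sigma_3(H-V)$. By induction, every $\psi$ in the domain of $H^N$ satisfies $\psi^{(N)}=\sum_{l=0}^Nc_l\,H^l\psi$, where the matrix functions $c_l$ are bounded together with all their derivatives. Since each $\omega^lF(\omega)$ is bounded, $\partial_u^NF(H)$ is a bounded operator. Taylor's formula on each part of $I$ gives
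\[
\|(1-E_j)\chi_I\psi\|\le(\rho/j)^N\,\|\psi^{(N)}\|.
\]
Hence $\|(1-E_j)B\|\le(\rho/j)^N\|\partial_u^NF(H)\|$. The first bound follows because $B$ is self-adjoint, and the second because $E_j$ has rank $2Nj$.
\end{proof}

Choosing $N>1/\gamma$, we see that $f(\chi_Ig(H)\chi_I)$ and $\chi_If(g(H))\chi_I$ are trace class for all $f\in\F$. This includes the case $V=0$.

Our second tool concerns fractional powers. We recall that
\begin{equation}\label{power}
t^\gamma=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\Big(1-\frac s{t+s}\Big)\,s^{\gamma-1}\,ds\qquad(t\ge0).
\end{equation}
In particular, $0\le Y\le Y'$ implies $Y^\gamma\le(Y')^\gamma$ for bounded operators.

\begin{Lemma}\label{lemrank}
Let $Y\ge0$ be bounded, and let $R=\sum_\nu|w_\nu\ra\la w_\nu|$ with $\sum_\nu\|w_\nu\|^{2\gamma}<\infty$. Then
\[
\tr\big((Y+R)^\gamma-Y^\gamma\big)\le\sum_\nu\|w_\nu\|^{2\gamma}.
\]
\end{Lemma}

\begin{proof}
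First let $R=|w\ra\la w|$. For $s>0$ put $\beta=\la w,(Y+s)^{-1}w\ra\le\|w\|^2/s$. The resolvent formula for rank-one perturbations yields
\[
s\,\tr\big((Y+s)^{-1}-(Y+R+s)^{-1}\big)=\frac{s\,\la w,(Y+s)^{-2}w\ra}{1+\beta}\le\frac\beta{1+\beta}\le1-\frac s{\|w\|^2+s}.
\]
Integrating as in~\eqref{power} proves the claim. In general, add the rank-one terms one at a time. This writes $(Y+R)^\gamma-Y^\gamma$ as a norm convergent sum of non-negative operators with traces at most $\|w_\nu\|^{2\gamma}$.
\end{proof}

\section{Asymptotics of the Limiting Operator}\label{seclim}
On $L^2(\R)$, and for $L\ge2$, consider the operators
\begin{gather*}
A=a(D)\quad\text{with}\quad a(\xi)=\chi_{(0,\infty)}(\xi)\,e^{-\xi},\\
P=\chi_{(0,L)},\qquad Q=1-P,\qquad W=PAP.
\end{gather*}
For $p>0$, the operator $A^p$ is the convolution with
\begin{equation}\label{kernel}
A_p(x)=\frac1{2\pi}\int_0^\infty e^{-p\xi+i\xi x}\,d\xi=\frac1{2\pi\,(p-ix)}.
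\end{equation}
We compare the two linear functionals
\[
T_L(f)=\tr\big(f(W)-Pf(A)P\big)\qquad\text{and}\qquad U(f)=\int_0^1\frac{f(t)-tf(1)}{t(1-t)}\,dt.
\]
The trace exists for all $f\in\F$ by Lemma~\ref{lemcompact}, because $A$ is the upper diagonal entry of $g(H_{\mathrm{free}})$ for $\varepsilon=1$. The goal of this section is the following result.

\begin{Thm}\label{thmlim}
Let $f\in\F$ be twice continuously differentiable on $(0,1)$, and suppose that $(t(1-t))^{2-\gamma}f''(t)\to0$ as $t\searrow0$ and as $t\nearrow1$. Then
\begin{equation}\label{limit}
\lim_{L\to\infty}\frac{T_L(f)}{\log L}=\frac{U(f)}{2\pi^2}.
\end{equation}
\end{Thm}

The integral $U(f)$ converges, since the hypothesis gives $f(t)-f(1)=O((1-t)^\gamma)$.

\subsection{Proof for Polynomials}
The coefficient in~\eqref{limit} comes from one computation on the half-line. Write $\chi_+=\chi_{(0,\infty)}$, and set
\[
W_\infty=\chi_+(x)\,\chi_+(D)\,\chi_+(x),\qquad\phi(x)=\frac{\chi_+(x)}{2\pi(1+x)}.
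\]

\begin{Lemma}\label{lemhalf}
For every integer $j\ge0$, we have $\displaystyle\la\phi,W_\infty^j\,\phi\ra=\frac1{4\pi^2(j+1)}$.
\end{Lemma}

\begin{proof}
The operator $\chi_+(D)-\frac12$ has the principal value kernel $\frac i{2\pi(x-x')}$. Apply the unitary map $\psi\mapsto e^{s/2}\psi(e^s)$ from $L^2(0,\infty)$ to $L^2(\R)$. It turns $W_\infty-\frac12$ into the principal value convolution with $\frac i{4\pi\sinh(s/2)}$, and $\phi$ into $\frac1{4\pi\cosh(s/2)}$. By \cite[3.981]{GR},
\[
\int_{\R}\frac{\sin\tau s}{\sinh(s/2)}\,ds=2\pi\tanh\pi\tau,\qquad
\int_{\R}\frac{\cos\tau s}{\cosh(s/2)}\,ds=\frac{2\pi}{\cosh\pi\tau}.
\]
Thus, after Fourier transformation, $W_\infty$ is the multiplication by $t(\tau)=\frac12(1+\tanh\pi\tau)$, and $\phi$ becomes $(2\cosh\pi\tau)^{-1}$. Plancherel's theorem gives
\[
\la\phi,W_\infty^j\,\phi\ra=\frac1{2\pi}\int_\R\frac{t(\tau)^j\,d\tau}{4\cosh^2\pi\tau}=\frac1{4\pi^2}\int_0^1t^j\,dt.\qedhere
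\]
\end{proof}

\begin{Lemma}\label{lempoly}
The relation~\eqref{limit} holds for every polynomial $f$ with $f(0)=0$.
\end{Lemma}

\begin{proof}
By linearity, we may take $f(t)=t^q$ with $q\ge1$. Iterating the identity $PA^{p+1}P=W\,PA^pP+PAQA^pP$ gives
\begin{equation}\label{telescope}
T_L(f)=-\sum_{j=0}^{q-2}\tr\big(W^j\,PAQA^{q-1-j}P\big),\qquad\text{whereas}\qquad U(f)=-\sum_{j=0}^{q-2}\frac1{j+1}.
\end{equation}
It therefore suffices to show that, for fixed $j\ge0$ and $p\ge1$,
\begin{equation}\label{claim}
\lim_{L\to\infty}\frac{\tr\big(W^j\,PAQA^pP\big)}{\log L}=\frac1{2\pi^2(j+1)}.
\end{equation}

Put $\phi_{p,y}(x)=\chi_{(0,L)}(x)\,A_p(x-y)$. The operator $PA^pQ$ is Hilbert--Schmidt, with kernel $\phi_{p,y}(x)$ for $y\notin(0,L)$. Hence
\[
\tr\big(W^j\,PAQA^pP\big)=\int_{\R\setminus(0,L)}G(y)\,dy\qquad\text{with}\qquad G(y)=\la\phi_{p,y},W^j\phi_{1,y}\ra.
\]
The anti-unitary reflection $\psi(x)\mapsto\overline{\psi(L-x)}$ commutes with $P$ and $A$, and it maps $\phi_{p,y}$ to $\phi_{p,L-y}$. Thus $G(L-y)=\overline{G(y)}$, and the trace equals $2\operatorname{Re}\int_0^\infty G(-y)\,dy$. Since $\|W\|\le1$, we obtain from~\eqref{kernel} that
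\begin{equation}\label{Gbound}
|G(-y)|\le\int_0^L\frac{dx}{4\pi^2\big(1+(x+y)^2\big)}\le\min\Big(1,\frac1y,\frac L{y^2}\Big)\qquad(y>0).
\end{equation}
So the regions $y<1$ and $y>L$ contribute $O(1)$. In the remaining region we substitute $y=L^\theta$, which gives
\begin{equation}\label{scales}
\frac{\tr\big(W^j\,PAQA^pP\big)}{\log L}=2\operatorname{Re}\int_0^1L^\theta\,G(-L^\theta)\,d\theta+O\Big(\frac1{\log L}\Big).
\end{equation}

Fix $\theta\in(0,1)$ and let $L\to\infty$. Then both $y=L^\theta$ and $L/y$ tend to infinity. Consequently,
\begin{align*}
S_yWS_y^{-1}&=\chi_{(0,L/y)}\;a(D/y)\;\chi_{(0,L/y)}\longrightarrow W_\infty&&\text{strongly},\\
\sqrt y\,S_y\phi_{p,-y}&=\frac{\chi_{(0,L/y)}(x)}{2\pi\big(p/y-i(1+x)\big)}\longrightarrow i\phi&&\text{in }L^2(\R),
\end{align*}
and likewise for $\phi_{1,-y}$. It follows that $y\,G(-y)\to\la\phi,W_\infty^j\phi\ra$. By~\eqref{Gbound}, the integrand in~\eqref{scales} is bounded by one. Dominated convergence and Lemma~\ref{lemhalf} now give~\eqref{claim}.
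\end{proof}

\subsection{Proof for Non-Smooth Functions}
We first note that both functionals have a sign on concave functions.

\begin{Lemma}\label{lemconcave}
If $f\in\F$ is concave, then $T_L(f)\ge0$ and $U(f)\ge0$.
\end{Lemma}

\begin{proof}
Let $(\psi_j)$ be an orthonormal basis of $L^2(0,L)$ consisting of eigenvectors of $W$. The eigenvalues are $\la\psi_j,A\psi_j\ra$, so that
\[
T_L(f)=\sum_j\Big(f\big(\la\psi_j,A\psi_j\ra\big)-\la\psi_j,f(A)\psi_j\ra\Big).
\]
Each summand is non-negative by Jensen's inequality for the spectral measure of $A$ in the vector $\psi_j$. The second claim follows from $f(t)\ge tf(1)$.
\end{proof}

As a comparison function we use
\[
h(t)=t^\gamma+(1-t)^\gamma-1,\qquad -h''(t)=\gamma(1-\gamma)\big(t^{\gamma-2}+(1-t)^{\gamma-2}\big).
\]
It lies in $\F$, and $U(h)$ is finite.

\begin{Lemma}\label{lemh}
There is a constant $C_\gamma$ such that $T_L(h)\le C_\gamma\log L$ for all $L\ge2$.
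\end{Lemma}

\begin{proof}
We expand $PAQ$ into operators of rank one. Its kernel is $\frac i{2\pi(x-y+i)}$, where $x\in(0,L)$ and $y\notin(0,L)$. Consider first the part $y<0$. Up to finitely many points, $(0,L)$ is the union of at most $1+\log_2(1+L)$ intervals
\[
I_j=(2^j-1,\,2^{j+1}-1)\cap(0,L),\qquad j=0,1,\dots.
\]
Put $x_j=3\cdot2^{j-1}-1$. For $x\in I_j$ and $y<0$ we have $|x-x_j|\le2^{j-1}$ and $|x_j-y+i|^2\ge4^j+y^2$. Therefore,
\[
\frac i{2\pi(x-y+i)}=\frac i{2\pi}\sum_{l=0}^\infty\frac{(x_j-x)^l}{(x_j-y+i)^{l+1}}.
\]
The $l$-th term is a kernel of rank one on $I_j\times(-\infty,0)$. Its squared norm is at most
\[
4^{-l}\,\frac{2^j}{4\pi^2}\int_{-\infty}^0\frac{dy}{4^j+y^2}\le4^{-l}.
\]
The part $y>L$ is treated in the same way after a reflection. Altogether, we obtain a norm convergent expansion
\[
PAQ=\sum_\nu|\varphi_\nu\ra\la\psi_\nu|,\qquad\|\varphi_\nu\|=\|\psi_\nu\|,\qquad
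\sum_\nu\|\varphi_\nu\|^{2\gamma}\le\frac{2+2\log_2(1+L)}{1-2^{-\gamma}}.
\]

Set $R=\sum_\nu\big(|\varphi_\nu\ra\la\varphi_\nu|+|\psi_\nu\ra\la\psi_\nu|\big)$. Then $\pm(PAQ+QAP)\le R$. For each of the two operators $Y=A$ and $Y=1-A$, this means that
\[
0\le PYP+QYQ\le Y+R.
\]
Taking the power $\gamma$ and multiplying by $P$ on both sides, we get
\[
(PYP)^\gamma-PY^\gamma P\le P\big((Y+R)^\gamma-Y^\gamma\big)P.
\]
The left sides for the two choices of $Y$ add up to $h(W)-Ph(A)P$. Hence Lemma~\ref{lemrank} gives $T_L(h)\le4\sum_\nu\|\varphi_\nu\|^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlim}]
Let $\delta>0$. By assumption, $f''/h''$ tends to zero at both endpoints. Multiplying $f''$ by a cutoff function, we thus find a continuous function $\zeta$ with compact support in $(0,1)$ such that $|f''-\zeta|\le\frac\delta2|h''|$. Since $|h''|$ is bounded away from zero, the Weierstrass theorem provides a polynomial $f_\delta$ with $f_\delta(0)=0$ and $|\zeta-f_\delta''|\le\frac\delta2|h''|$.

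Then both functions $\delta h\pm(f-f_\delta)$ are concave and belong to $\F$. Lemmas~\ref{lemconcave} and~\ref{lemh} imply that
\[
|T_L(f)-T_L(f_\delta)|\le\delta\,T_L(h)\le\delta\,C_\gamma\log L\qquad\text{and}\qquad|U(f)-U(f_\delta)|\le\delta\,U(h).
\]
Applying Lemma~\ref{lempoly} to $f_\delta$, we conclude that
\[
\limsup_{L\to\infty}\Big|\frac{T_L(f)}{\log L}-\frac{U(f)}{2\pi^2}\Big|\le\delta\,\Big(C_\gamma+\frac{U(h)}{2\pi^2}\Big).
\]
As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Passing to the Horizon}\label{sechor}
At the horizon, the potential drops out completely, even before the regularization is removed.

\begin{Proposition}\label{prphor}
For all $\kappa>0$ and $0<\varepsilon\le\rho/2$,
\[
\lim_{u_0\to-\infty}\tr\Delta_\kappa\big(g(H),\K\big)=2\,T_{\rho/\varepsilon}(\eta_\kappa).
\]
\end{Proposition}

\begin{proof}
We translate $\K$ to $I=(0,\rho)$. This replaces $H$ by $H_s=H_{\mathrm{free}}+V(\,\cdot+s)$ with $s=u_0-\rho$. By~\eqref{Vprop}, the multiplication operators $V(\,\cdot+s)$ tend to zero strongly as $s\to-\infty$. Hence
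\[
(H_s\pm i)^{-1}-(H_{\mathrm{free}}\pm i)^{-1}=-(H_s\pm i)^{-1}\,V(\,\cdot+s)\,(H_{\mathrm{free}}\pm i)^{-1}\longrightarrow0\quad\text{strongly}.
\]
Strong resolvent convergence implies that $F(H_s)\to F(H_{\mathrm{free}})$ strongly for every bounded continuous $F$ \cite[Theorem~VIII.20]{RS}. In other words, the spectral measures of any fixed vector converge weakly. The limiting measures have no atom at zero, because $H_{\mathrm{free}}$ has no eigenvalues. Therefore, $F(H_s)\to F(H_{\mathrm{free}})$ in the weak operator topology for every admissible $F$.

Let $F$ be $g$ or $\eta_\kappa\circ g$, and consider the non-negative operators $B_s=\chi_IF(H_s)\chi_I$ and $B=\chi_IF(H_{\mathrm{free}})\chi_I$. The bounds~\eqref{decay} hold for $B$ and, uniformly in $s$, for $B_s$. Since $E_j$ has finite rank, $E_jB_sE_j\to E_jBE_j$ in norm for each $j$. By the first bound in~\eqref{decay}, it follows that $B_s\to B$ in norm. The min-max principle then shows that the eigenvalues converge, $s_j(B_s)\to s_j(B)$.

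The second bound in~\eqref{decay}, with $N>1/\gamma$, allows us to apply dominated convergence to the series
\[
\sum_j\eta_\kappa\big(s_j(B_s)\big)\quad\text{for }F=g\qquad\text{and}\qquad\sum_js_j(B_s)\quad\text{for }F=\eta_\kappa\circ g.
\]
Their difference is $\tr\Delta_\kappa(g(H),\K)$. Hence this trace converges to $\tr\Delta_\kappa(g(H_{\mathrm{free}}),I)$.

Finally, $g(H_{\mathrm{free}})=\diag\big(a(\varepsilon D),a(-\varepsilon D)\big)$. Complex conjugation interchanges the two entries, so they contribute equally. The dilation $S_\varepsilon$ transforms $a(\varepsilon D)$ into $A$ and $\chi_I$ into $\chi_{(0,\rho/\varepsilon)}$. Thus each entry contributes $T_{\rho/\varepsilon}(\eta_\kappa)$.
\end{proof}

\section{Proof of the Main Result}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The trace class property was established after Lemma~\ref{lemcompact}. Differentiating twice shows that $\eta_\kappa''(t)=O(t^{\min(1,\kappa)-2})$ as $t\searrow0$. Since $\eta_\kappa(t)=\eta_\kappa(1-t)$ and $\gamma<\min(1,\kappa)$, Theorem~\ref{thmlim} applies to $\eta_\kappa$. Combining it with Proposition~\ref{prphor}, and using that $\log(\rho/\varepsilon)/\log(\ell/\varepsilon)\to1$, we find that the left side of~\eqref{main} equals $U(\eta_\kappa)/(2\pi^2)$.

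To evaluate $U(\eta_\kappa)$, we use the symmetry of $\eta_\kappa$ and substitute $t=(1+e^x)^{-1}$. We also need the identities
\[
\int_0^\infty\log(1+e^{-x})\,dx=\int_0^\infty\frac{x\,dx}{1+e^x}=\frac{\pi^2}{12}.
\]
For $\kappa\ne1$, we obtain
\[
U(\eta_\kappa)=\frac2{1-\kappa}\int_0^\infty\Big(\log(1+e^{-\kappa x})-\kappa\log(1+e^{-x})\Big)\,dx=\frac{\pi^2}6\,\frac{\kappa+1}\kappa.
\]
For $\kappa=1$, the same formula holds, because
\[
U(\eta_1)=2\int_0^\infty\Big(\log(1+e^{-x})+\frac x{1+e^x}\Big)\,dx=\frac{\pi^2}3.
\]
Dividing by $2\pi^2$ gives~\eqref{main}.
\end{proof}

\section{Conclusions and Outlook}\label{secout}
Summing Theorem~\ref{thmmain} over a finite set $\mathcal O$ of occupied modes gives the counting formula of~\cite{FL}, now for all R\'enyi indices:
\[
\sum_{(k,n)\in\mathcal O}S^{\mathrm{BH}}_{\kappa,kn}=\frac{\kappa+1}{12\,\kappa}\;\#\mathcal O\qquad(\kappa>0).
\]
Proposition~\ref{prphor} explains why the modes need only be counted. Already at fixed $\varepsilon$, the horizon limit is independent of $\lambda$, $m$ and $M$.

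The geometry entered only through~\eqref{Vprop}, and no rate of decay of $V$ was required. Theorem~\ref{thmmain} therefore holds in every spacetime whose radial Dirac Hamiltonian is $i\sigma_3\partial_u+V$ with such a potential. This bears on the conjecture in \cite[Section~8]{FL} about more general black holes. Rotating black holes, for which the angular eigenvalue depends on the frequency, are not covered.

Two further questions lie outside our argument. It gives the remainder in Theorem~\ref{thmlim} only as $o(\log L)$, so it says nothing about a constant term. Also, the convergence in Proposition~\ref{prphor} is proved for each mode separately. Treating infinitely many modes at finite $u_0$ would require estimates which are uniform in $\lambda$.

\end{document}
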